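# Completeness of UnCAL for Bisimulation: An Elementary Proof by Coverings

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short, self-contained proof of the theorem of Hamana, Matsuda and Asada that their equational axioms for the graph language UnCAL are sound and complete for bisimulation. The original proof normalises terms by rewriting and then invokes the Bloom–Ésik completeness theorem for μ-terms. Here both steps are replaced by elimination of unknowns in finite systems of equations. The central point is that a covering between two systems provably preserves their solutions. We derive this from the scalar commutative identities, exactly as they occur among the axioms, by induction on the number of maps that paths induce between fibres. No result on rewriting, iteration theories or finite semigroups is assumed.

## 1. Introduction

UnCAL is the calculus underlying the graph query language UnQL (Buneman et al. 2000). Its terms denote finite edge-labelled graphs, possibly cyclic, and bisimilar graphs represent the same data. Hamana, Matsuda and Asada (2015), extending Hamana (2015), proposed a set of equational axioms for it, which we call AxG. Their main theorem says that two terms are provably equal exactly when their graphs are bisimilar.

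### 1.1. Why another proof? — scalar and vector identities

The original proof first rewrites UnCAL terms to μ-terms. Termination of the rewriting is obtained through a translation into a typed λ-calculus and the General Schema. The proof then quotes a completeness theorem for μ-terms, and this theorem contains the real difficulty.

The difficulty concerns the commutative identities (CI). In AxG they are *scalar*: they collapse a system whose right-hand sides are all renamings of one term into a single equation. Bisimulation requires collapsing many classes of unknowns simultaneously, with a different term for each class. The classical axioms of iteration theories provide *vector* identities for this purpose. The known passage from scalar to vector identities is part of Ésik's theorem on group identities, which uses the Krohn–Rhodes decomposition. Our aim is to make this passage directly, so that the whole theorem can be proved from the definitions.

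### 1.2. Overview

Write $\mu y.t$ for a cycle on the marker $y$, and $+$ for branching. The system on the left below should collapse to the one on the right.

$$
\begin{array}{ll}
x_1\doteq a{:}y_1, & y_1\doteq b{:}x_2+c{:}y_2,\\
x_2\doteq a{:}y_2, & y_2\doteq b{:}x_1+c{:}y_2
\end{array}
\qquad\qquad
x\doteq a{:}y,\quad y\doteq b{:}x+c{:}y
$$

Eliminating $y_1,y_2$ leaves

$$x_1\doteq a{:}(b{:}x_2+c{:}\mu y.(b{:}x_1+c{:}y)),\qquad x_2\doteq a{:}\mu y.(b{:}x_1+c{:}y).$$

These right-hand sides have different shapes. However, they are provably equal to $u(x_2,x_1)$ and $u(x_1,x_1)$, where $u(z,z')=a{:}(b{:}z+c{:}\mu y.(b{:}z'+c{:}y))$. So (CI) applies.

A common term $u$ can always be found by running the system from all the $x_i$ in parallel. Showing that $u$ has the required instances is again a problem of collapsing a system. The new system may be much larger, but paths from any one of its states induce *fewer maps between classes*. This gives an induction.

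### 1.3. Related work

Milner (1984) axiomatised bisimulation of μ-terms using a unique fixed point rule, which AxG does not have. Purely equational completeness is due to Bloom, Ésik and Taubner (1993); see also Bloom and Ésik (1993). Section 4 follows the plan familiar from these works: present terms by guarded systems, and use idempotence to compare bisimilar states.

The commutative identities were introduced by Ésik (1980) as an equational substitute for the functorial implication; see Ésik and Goncharov (2016). Ésik (1999), generalising Krob (1991), showed that identities associated with finite groups suffice. That is the closest earlier work, and the *statement* of our Theorem 3.3 follows from it.

What is new here, as far as we know, is the induction that proves Theorem 3.3. Its auxiliary construction is a fibrewise form of the standard embedding of a transition monoid into a direct power of the automaton, used for example by Ésik (2015). Considering the maps induced by paths, rather than one monoid, is in the spirit of Tilson (1987).

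### 1.4. Organisation

Section 2 recalls the calculus and reads its axioms as rules for solving systems. Section 3 proves the covering theorem, and Section 4 deduces completeness. Section 5 comments on the scope of the argument. Soundness is checked in Appendix A.

## 2. UnCAL and Systems of Equations

Sections 2.1–2.3 recall the definitions of Hamana et al. (2015). We write $\circ$ for their composition and $0$ for their $\{\}$.

### 2.1. Syntax

Fix a set $L$ of labels and an infinite set of markers. Terms are given by

$$t::= y\mid 0\mid \curlywedge\mid \ell{:}t\mid ()\mid\langle s,t\rangle\mid s\circ t\mid \mathsf{cycle}^X(t)\mid x\triangleleft t .$$

In a judgement $Y\vdash t:X$, the list $Y$ contains the free markers and the list $X$ names the roots. A term with one root is *scalar*.

- The terms $y$, $0$ and $\curlywedge$ are scalar, and $\curlywedge$ has exactly two free markers. If $t$ is scalar, so are $\ell{:}t$ and $x\triangleleft t$.
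- The term $()$ has no roots. Pairing concatenates the roots of terms with the same free markers, and is strictly associative with unit $()$.
- If $Y\vdash s:Z$ and $X\vdash t:Y$, then $X\vdash s\circ t:Z$.
- If $Y,X\vdash t:X$, then $Y\vdash\mathsf{cycle}^X(t):X$.

The constructor $x\triangleleft t$ only names a root. Following the original convention, we read root names off the judgement and leave this constructor implicit. Identities $\mathrm{Id}$, projections $\pi$ and diagonals $\Delta_m$ are the evident tuples of markers. We put $s\times t=\langle s\circ\pi_1,t\circ\pi_2\rangle$ and $s+t=\curlywedge\circ\langle s,t\rangle$.

Substitution $t[\sigma]$ of scalar terms for markers is defined structurally, with $\mathsf{cycle}^X$ binding $X$. The two special clauses are

$$(s\circ t)[\sigma]=s\circ(t[\sigma]),\qquad \curlywedge[y_1\mapsto s_1,\,y_2\mapsto s_2]=s_1+s_2 .$$

Markers not mentioned in a substitution are kept fixed. Enlarging the list of free markers is a substitution which we leave implicit.

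### 2.2. Equational axiomatisation

AxG consists of the well-typed instances of the following equations.

$$
\begin{array}{ll}
\text{(sub)} & t\circ\langle s_1,\dots,s_n\rangle=t[\vec y\mapsto\vec s\,]\qquad(n\ge0,\ s_i\text{ scalar})\\
\text{(SP)} & \langle\pi_1\circ t,\pi_2\circ t\rangle=t\\
(\eta) & \curlywedge\circ\langle x,y\rangle=\curlywedge\\
\text{(fix)} & \mathsf{cycle}^X(t)=t\circ\langle\mathrm{Id}_Y,\mathsf{cycle}^X(t)\rangle\\
\text{(nat)} & \mathsf{cycle}^X(t)\circ s=\mathsf{cycle}^X(t\circ(s\times\mathrm{Id}_X))\\
\text{(dinat)} & \mathsf{cycle}^X(s\circ t)=s\circ\mathsf{cycle}^Z(t\circ(\mathrm{Id}_Y\times s))\\
\text{(Bekić)} & \mathsf{cycle}^{X,Y}\langle t,s\rangle=\langle\pi_X,\mathsf{cycle}^Y(s)\rangle\circ\langle\mathrm{Id}_Z,\mathsf{cycle}^X(t\circ\langle\mathrm{Id}_{Z,X},\mathsf{cycle}^Y(s)\rangle)\rangle\\
\text{(CI)} & \mathsf{cycle}^Y\langle t\circ(\mathrm{Id}\times\rho_1),\dots,t\circ(\mathrm{Id}\times\rho_m)\rangle=\Delta_m\circ\mathsf{cycle}(t\circ(\mathrm{Id}\times\Delta_m))\\
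\text{(c1), (c2)} & \mathsf{cycle}^x(x)=0,\qquad \mathsf{cycle}^x(\curlywedge_{y,x})=y\\
\text{(unit)} & \curlywedge\circ(0\times\mathrm{Id}_x)=x,\qquad \curlywedge\circ(\mathrm{Id}_x\times0)=x\\
\text{(assoc)} & \curlywedge\circ(\mathrm{Id}\times\curlywedge)=\curlywedge\circ(\curlywedge\times\mathrm{Id})\\
\text{(com), (degen)} & \curlywedge\circ\langle y,x\rangle=\curlywedge_{x,y},\qquad\curlywedge\circ\langle x,x\rangle=x
\end{array}
$$

In (CI), the term $t$ is scalar, $Y=y_1,\dots,y_m$, and each $\rho_i$ is an $m$-tuple of markers from $Y$, with repetitions allowed. The inference rules are reflexivity, symmetry, transitivity, congruence and substitution. **From now on, $=$ between terms means provable equality.**

### 2.3. Graphs and bisimilarity

A term $Y\vdash t:X$ denotes a graph with edge labels in $L\cup\{\varepsilon\}$ and a root for each $x\in X$. Its vertices may carry markers from $Y$.

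- The terms $y$, $0$ and $\curlywedge$ denote a single vertex carrying $y$, nothing, and both markers, respectively.
- The term $()$ denotes the empty graph, and pairing is disjoint union.
- In $\ell{:}t$, a new root is joined to the root of $t$ by an $\ell$-edge followed by an $\varepsilon$-edge.
- In $s\circ t$, we take the disjoint union and replace each marker $y$ in $s$ by an $\varepsilon$-edge to the root $y$ of $t$. The roots are those of $s$.
- In $\mathsf{cycle}^X(t)$, each marker $x\in X$ is replaced by an $\varepsilon$-edge to the root $x$.

A vertex *shows* $y$ if a possibly empty $\varepsilon$-path leads from it to a vertex carrying $y$. An *$\ell$-move* is a possibly empty $\varepsilon$-path followed by an $\ell$-edge. A relation is an *(extended) bisimulation* if related vertices show the same markers, and every move of either is matched by an equally labelled move of the other with a related endpoint. We write $s\sim t$ if some bisimulation relates all corresponding roots.

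### 2.4. Derived theory

The usual identity and composition laws for substitution follow by structural induction, using $(\eta)$ for $\curlywedge$. The last three lines of axioms, together with (sub), make $+$ associative, commutative and idempotent, with unit $0$.

**Lemma 2.1.** *Every term equals a tuple of scalar terms.*

*Proof.* If the term has a root, apply (SP) repeatedly. If it has none, we show by structural induction that it equals $()$. Pairs are immediate. In $s\circ u$, we have $s=()$ and $u$ equals a tuple, so (sub) applies. In $\mathsf{cycle}(u)$, we have $u=()=()\circ0$. Then (dinat) turns the term into $()\circ v$ with $v$ scalar, and (sub) applies again. ∎

The entries of this tuple are the *components* $x\circ t$ of $t$. Thus equality can be checked componentwise, and every composition is a substitution.

A *system* is a finite family of formal equations $(x\doteq t_x)_{x\in X}$ with scalar right-hand sides. The markers in $X$ are its *unknowns*, and the other free markers are its *parameters*. Its *solution* always means the substitution $\sigma$ given by the components of $\mathsf{cycle}^X\langle t_x\rangle_{x\in X}$.

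For $K\subseteq X$, let $\tau$ be the solution of $(x\doteq t_x)_{x\in X\setminus K}$, with the members of $K$ as additional parameters. The *reduction to $K$* is the system $(x\doteq t_x[\tau])_{x\in K}$.

**Lemma 2.2 (Rules for systems).**

(a) *Solutions are unaffected by reordering or renaming the unknowns, or by replacing right-hand sides with equal terms. They commute with substitution for parameters.*

(b) *$\sigma(x)=t_x[\sigma]$.*

(c) *The restriction $\sigma|_K$ is the solution of the reduction to $K$, and $\sigma(x)=\tau(x)[\sigma|_K]$ for $x\in X\setminus K$.*

(d) *Let $B\neq\emptyset$ and $Z$ be finite sets of markers. Let $u$ be a scalar term over $Z$ and parameters, and let $k_b:Z\to B$ be a function for each $b\in B$. Then every component of the solution of $(b\doteq u[k_b])_{b\in B}$ equals the solution of $x\doteq u[Z\mapsto x]$.*

*Proof.* Part (a) follows from (dinat) with $s$ a bijective tuple of markers, from congruence, and from (nat). Parts (b) and (c) are (fix) and (Bekić).

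For (d), add new unknowns until $|B|\ge|Z|$, giving each a copy of an old right-hand side. They occur in no right-hand side, so by (c) the old components do not change. Rename $Z$ injectively into $B$ and extend each $k_b$ arbitrarily to a function $B\to B$. The assertion is now (CI). ∎

## 3. Coverings

### 3.1. Networks and rank

We need systems that record the positions at which unknowns are used. Elements of auxiliary finite sets are named by fresh markers whenever necessary.

**Definition 3.1.** A *network* is a finite set $P$ of *states*, with the following data for each $p\in P$:

- a finite set $E_p$ of *ports*;
- a scalar term $f_p$ over $E_p$ and the parameters;
- a *successor* $pe\in P$ for each $e\in E_p$.

Its system is $(p\doteq f_p[e\mapsto pe])_{p\in P}$, and $\bar p$ denotes the solution at $p$.

A *covering* is a function $h:Q\to P$ between networks with the same parameters such that $q$ and $h(q)$ have the same ports and the same term, and $h(qe)=h(q)e$. It need not be surjective. It is *good* if $\bar q=\overline{h(q)}$ for all $q\in Q$.

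A *path* from $p$ is a possibly empty word $w$ of ports that can be followed successively from $p$. It ends at a state $pw$. Its *$h$-action* is the pair consisting of $pw$ and the function

$$h^{-1}(p)\to h^{-1}(pw),\qquad q\mapsto qw .$$

Let $N_h(p)$ be the number of distinct $h$-actions of paths from $p$. This number is finite and positive. The *rank* of $h$ is $\max_{p\in P}N_h(p)$, or $0$ if $P$ is empty.

### 3.2. Deleting states

Let $h:Q\to P$ be a covering and $D\subseteq P$. Suppose that for each $d\in D$ we have a scalar term $v_d$ over parameters, possibly new ones. Delete $D$ from $P$ and $h^{-1}(D)$ from $Q$. At every remaining $r\in P$, and at every state over $r$, remove each port $e$ with $re\in D$ and substitute $v_{re}$ for it. The result is a covering

$$h\setminus D:\ Q\setminus h^{-1}(D)\to P\setminus D .$$

Its paths are the old paths that avoid $D$, with the same actions. Its rank is therefore independent of the $v_d$ and at most the rank of $h$. Unless stated otherwise we take $v_d=d$, now regarded as a parameter.

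**Lemma 3.2.** *Let $(d\doteq u_d)$ be the reduction of $P$ to $D$, and let $(q\doteq u_q)$ be the reduction of $Q$ to $h^{-1}(D)$. If $h\setminus D$ is good, then*

$$u_q[h]=u_{h(q)}\qquad(q\in h^{-1}(D)),$$

*where $[h]$ replaces each marker in $h^{-1}(D)$ by its image.*

*Proof.* Let $\tau_P$ and $\tau_Q$ be the solutions of the eliminated equations, extended by the identity on the retained unknowns. By Lemma 2.2(a), the two networks of $h\setminus D$ have solutions $\tau_Q(-)[h]$ and $\tau_P(-)$. Hence $\tau_Q(q')[h]=\tau_P(h(q'))$ for every eliminated $q'$. The same equation is trivial for retained $q'$. Substitute these equations, for $q'=qe$, into $u_q=f_q[e\mapsto\tau_Q(qe)]$. ∎

### 3.3. Coverings preserve solutions

**Theorem 3.3 (Covering).** *Every covering $h:Q\to P$ is good.*

*Proof.* We use lexicographic induction on $(\operatorname{rank}h,|P|)$, for all sets of parameters at once. Fix $p\in P$ with nonempty fibre $B=h^{-1}(p)$. We must show that $\bar b=\bar p$ for all $b\in B$. Let $D$ be the set of states of $P$ that have no path to $p$. Note that $p\notin D$.

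*Case 1: $D\ne\emptyset$.* The sets $D$ and $h^{-1}(D)$ are closed under successors, so $h$ restricts to a covering $h^{-1}(D)\to D$. Its rank is no larger and $|D|<|P|$, so it is good.

Let $(v_d)_{d\in D}$ be the solution of the network $D$. By what we have just shown, the reductions of $P$ to $P\setminus D$ and of $Q$ to $Q\setminus h^{-1}(D)$ are, up to equality of right-hand sides, the two systems of $h\setminus D$ formed with these $v_d$. This covering is also good by induction, since $|P\setminus D|<|P|$. Lemma 2.2(c) gives $\bar b=\bar p$.

*Case 2: every state has a path to $p$.* Define a network $R$ whose states are the pairs $(r,g)$ with $r\in P$ and $g:B\to h^{-1}(r)$. The state $(r,g)$ has the ports and the term of $r$, and its successors are

$$(r,g)e=(re,\ b\mapsto g(b)e).$$

For each $b\in B$, evaluation at $b$ is a covering

$$k_b:R\to Q,\qquad k_b(r,g)=g(b).$$

The set $Z=k_b^{-1}(B)$ consists of all the states $(p,g)$, so it does not depend on $b$. It contains $z=(p,\mathrm{id}_B)$, and $k_b(z)=b$.

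We claim that $h\setminus\{p\}$ and all the $k_b\setminus B$ have smaller rank than $h$. For $r\neq p$, let $N'(r)$ be the number of $h$-actions of paths from $r$ that avoid $p$. Some path from $r$ ends at $p$, and an action records its endpoint. Therefore

$$N_{h\setminus\{p\}}(r)=N'(r)<N_h(r)\le\operatorname{rank}h .$$

Now let $q\in Q\setminus B$ and $r=h(q)$. A path $w$ from $q$ avoiding $B$ is a path from $r$ avoiding $p$. Its $h$-action determines $qw$. It also determines

$$(r,g)w=(rw,\ b'\mapsto g(b')w)$$

for every $g:B\to h^{-1}(r)$, and hence for every state in $k_b^{-1}(q)$. So the $h$-action of $w$ determines its $k_b$-action, and

$$N_{k_b\setminus B}(q)\le N'(r)<\operatorname{rank}h .$$

This proves the claim, since a covering with empty codomain has rank $0<\operatorname{rank}h$.

By induction all these coverings are good. Reduce $R$ to $Z$, $Q$ to $B$, and $P$ to $\{p\}$, and write $u_x$ for the resulting right-hand side of $x$. Applying Lemma 3.2 to each $k_b$ and then to $h$ gives

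$$u_b=u_z[k_b],\qquad u_p=u_b[h]=u_z[Z\mapsto p].$$

By Lemma 2.2(c), the terms $\bar b$ form the solution of $(b\doteq u_z[k_b])_{b\in B}$, and $\bar p$ is the solution of $p\doteq u_z[Z\mapsto p]$. Lemma 2.2(d) gives $\bar b=\bar p$. ∎

## 4. Completeness for Bisimulation

### 4.1. Presenting terms by guarded systems

For a finite set $A$ of markers, write $\Sigma A$ for their sum, with $\Sigma\emptyset=0$. We call such a term a *marker sum*.

**Lemma 4.1.** *For every term $Y\vdash t:X$ there is a system*

$$(q\doteq\ell_q{:}\Sigma A_q)_{q\in Q},\qquad A_q\subseteq Y\cup Q,\tag{1}$$

*with solution $\sigma$, such that each component of $t$ equals $(\Sigma A)[\sigma]$ for some $A\subseteq Y\cup Q$.*

*Proof.* First, a system whose right-hand sides are marker sums has a solution consisting of marker sums. Indeed, if $x\notin A$, then $x\doteq\Sigma A$ has solution $\Sigma A$ by Lemma 2.2(b), and so does $x\doteq\Sigma A+x$ by (c2) and Lemma 2.2(a). Larger systems follow by induction using Lemma 2.2(c), because marker sums are closed under substitution of marker sums.

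Next we construct, by induction on $t$, a system whose right-hand sides have the form $\Sigma A$ or $\ell{:}\Sigma A$. It has, for each root $x$, a designated unknown $r_x$ whose solution is the $x$-component of $t$.

- For $t$ one of $y$, $0$, $\curlywedge=y_1+y_2$ or $\ell{:}y$, take the single equation $r\doteq t$. For $()$, take the empty system.
- For $\langle s,u\rangle$, take the disjoint union of the two systems.
- For $s\circ u$, take the disjoint union, and replace each parameter $y$ in the system of $s$ by the unknown $r_y$ of the system of $u$. Keep the designated unknowns of $s$. This also handles $\ell{:}u=(\ell{:}y)\circ u$.
- For $\mathsf{cycle}^X(u)$, add the equations $x\doteq r_x$ for $x\in X$ to the system of $u$, and designate the unknowns $x$.

Correctness follows from Lemma 2.2(a)–(c). For a pair, reduce to the unknowns of either part. For a composite, reduce to those of $s$. For a cycle, reduce to $X$, which leaves the components of $u$ as right-hand sides.

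Finally, reduce this system to the set $Q$ of unknowns with labelled right-hand sides. By the first paragraph, the eliminated unknowns are replaced by marker sums. So the reduction has the form (1), and Lemma 2.2(c) gives the assertion about components. ∎

### 4.2. Completeness of the axioms

**Theorem 4.2 (Soundness and completeness).** *For all terms $Y\vdash s:X$ and $Y\vdash t:X$, the equation $s=t$ is derivable from* AxG *if and only if $s\sim t$.*

*Proof.* $[\Rightarrow]$: This is Proposition A.1.

$[\Leftarrow]$: Apply Lemma 4.1 to $\langle s,t\rangle$. Write $\bar q$ for the solution of (1) at $q$. Put $\bar y=y$ for $y\in Y$, and $\bar A=\sum_{a\in A}\bar a$ for $A\subseteq Y\cup Q$. Corresponding components of $s$ and $t$ are bisimilar. By soundness it therefore suffices to show that $\bar A\sim\bar A'$ implies $\bar A=\bar A'$.

Define an equivalence relation on $Y\cup Q$ by $a\approx a'$ iff $\bar a\sim\bar a'$. Lemma 2.2(b) gives

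$$\bar A=\sum_{y\in A\cap Y}y+\sum_{q\in A\cap Q}\ell_q{:}\bar A_q ,$$

and the two sides are bisimilar by soundness. The root on the right shows exactly the markers in $A\cap Y$. Its moves are an $\ell_q$-move for each $q\in A\cap Q$, ending at a vertex bisimilar to the root of $\bar A_q$. Hence $\bar A\sim\bar A'$ holds exactly when

$$A\cap Y=A'\cap Y\quad\text{and}\quad\{(\ell_q,[\bar A_q]_\sim):q\in A\cap Q\}=\{(\ell_q,[\bar A_q]_\sim):q\in A'\cap Q\}.$$

Applied to singletons, this shows that each $y\in Y$ is alone in its $\approx$-class, and that $q\approx q'$ iff $\ell_q=\ell_{q'}$ and $\bar A_q\sim\bar A_{q'}$. The criterion thus becomes

$$\bar A\sim\bar A'\quad\text{iff}\quad A\text{ and }A'\text{ meet the same }{\approx}\text{-classes}.\tag{2}$$

Let $P=Q/{\approx}$ and $p\in P$. By (2), all $q\in p$ have the same label $\ell_p$, the same set $Y_p=A_q\cap Y$, and the same set $C_p\subseteq P$ of classes meeting $A_q$. Give $p$ and each $q\in p$ the ports and term

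$$E_p=C_p\times\{1,\dots,|Q|\},\qquad f_p=\ell_p{:}(\Sigma Y_p+\Sigma E_p).$$

Let the successor of $p$ at the port $(c,i)$ be $c$. Let the successors of $q$ at $(c,1),\dots,(c,|Q|)$ list the nonempty set $A_q\cap c$, with repetitions as needed.

The quotient map $Q\to P$ is now a covering. By the laws of $+$, in particular idempotence, the system of the network $Q$ is (1) up to equality of right-hand sides. Theorem 3.3 therefore gives $\bar q=\bar q'$ whenever $q\approx q'$. So if $\bar A\sim\bar A'$, then by (2) the two sums have the same summands up to provable equality, order and repetition. Hence $\bar A=\bar A'$. ∎

The case $|X|=1$ is the completeness theorem of Hamana et al. (2015, Section 5.3). Their version with additional axioms (Section 6.1 there) follows at once.

**Corollary 4.3.** *Let $E$ be a set of additional axioms. On judgements taken up to renaming, let $\sim_E$ be the equivalence relation generated by $\sim$ and the congruence generated by $E$. Then $s=t$ is derivable from* AxG *and $E$ iff $s\sim_E t$.*

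*Proof.* Both generating relations are contained in derivability. Conversely, both are congruences, so $\sim_E$ is a congruence too. It contains all the axioms, and it is closed under the substitution rule because it contains (sub). ∎

## 5. Discussion: Scope of the Argument

- *What about the vector identities?* The version of (CI) in which $t$ has $n$ roots says that a covering $\{1,\dots,m\}\times\{1,\dots,n\}\to\{1,\dots,n\}$ is good. It is thus a special case of Theorem 3.3, whose proof uses no law of $+$.

- *Why not only group identities?* We use (CI) for arbitrary tuples $\rho_i$, as AxG allows. Ésik's sharper result that group identities suffice is not needed for the UnCAL theorem, and we do not reprove it.

- *How long are the derivations?* The network $R$ can be exponentially larger than $Q$, and the construction is iterated. The argument is short, but we make no such claim for the derivations it produces.

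## Appendix A. Soundness in the Graph Model

**Proposition A.1.** *Bisimilarity is a congruence, and every equation derivable from* AxG *holds up to bisimilarity.*

*Proof.* *Congruence.* Identities, converses and composites of bisimulations are bisimulations, so $\sim$ is an equivalence relation. Given bisimulations for the arguments of a pair, composite or cycle, their union is a bisimulation for the results. To see this, split a move, or an $\varepsilon$-path to a marker, at the newly added $\varepsilon$-edges. Every piece except the last ends at a marker of an argument, and every piece except the first starts at a root of an argument. The pieces can therefore be matched one after another. For $\ell{:}t$, also relate the corresponding new vertices.

*The fixed point axioms and* (SP). Each side of these axioms consists of copies of the graphs of the schematic terms $s,t$, joined by *wires*. A wire is a vertex contributed by a marker in a tuple such as $\mathrm{Id}$, $\pi$ or $\rho_i$. It has one outgoing $\varepsilon$-edge or one marker, and nothing else.

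Follow the wires from a root of either side, or from a marker of any copy. One arrives at a free marker or at a root of a copy. If we forget which copy is reached, the destination is the same on both sides and for all starting copies. The destinations are listed below, and markers not listed stay free.

| Axiom | Roots lead to | Markers lead to |
|---|---|---|
| (SP) | roots of $t$ | |
| (fix) | roots of $t$ | $X$ to roots of $t$ |
| (nat) | roots of $t$ | $X$ in $t$ to roots of $t$; other markers of $t$ to roots of $s$ |
| (dinat) | roots of $s$ | $X$ in $t$ to roots of $s$; $Z$ in $s$ to roots of $t$ |
| (Bekić) | roots of $t$, then of $s$ | $X$ to roots of $t$; $Y$ to roots of $s$ |
| (CI) | the root of $t$ | every $y_j$ to the root of $t$ |

Consequently, relating all copies of the same vertex, together with corresponding roots, gives a bisimulation. The same argument proves

$$(r\circ t)\circ s\sim r\circ(t\circ s),\qquad\langle r,t\rangle\circ s\sim\langle r\circ s,t\circ s\rangle,\qquad y_i\circ\langle s_1,\dots,s_n\rangle\sim s_i .$$

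*Substitution.* We verify (sub) by induction on $t$. The three laws just displayed handle composites, pairs and markers. They also handle $\ell{:}u$, whose graph is that of $(\ell{:}y)\circ u$ up to a wire. The case of $\curlywedge$ holds by definition. For $0$ and $()$, the graphs of the $s_i$ are unreachable. For a cycle, (nat), congruence and the induction hypothesis give

$$\mathsf{cycle}^X(u)\circ\langle\vec s\,\rangle\sim\mathsf{cycle}^X(u\circ\langle\vec s,\vec x\rangle)\sim\mathsf{cycle}^X(u[\vec y\mapsto\vec s\,]),$$

because $\langle\vec s\,\rangle\times\mathrm{Id}_X$ and $\langle\vec s,\vec x\rangle$ differ only by wires. Soundness of the substitution rule follows from (sub) and congruence.

*The remaining axioms.* Their graphs have only $\varepsilon$-edges, and in each case the two roots show the same markers. ∎
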